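# A short proof of the reduction theorems for 5D heavenly systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2026 Panasyuk and Szereszewski described 5D analogues of the general, I, and II heavenly equations by Gindikin structures and reduced them to Hirota type systems in 4D. We prove their three main theorems by one argument. In a constant frame depending linearly on the spectral parameter, each of the three 2-forms is a multiple of a matrix that does not contain the parameter, and the 5D equations are Pfaffians of this matrix. The Lax commutation relations follow without differentiating any equation. We also give a short proof of the uniqueness of the Hirota system, under a nondegeneracy hypothesis which we show cannot be dropped.

## Introduction

Self-dual vacuum Einstein (SDVE) metrics are governed by Plebański's I and II heavenly equations [Pl], and also by the general heavenly equation. Gindikin [G] encoded such a metric in a closed simple 2-form depending quadratically on a parameter $\lambda$. Veronese webs are encoded in an integrable 1-form depending polynomially on $\lambda$, and Zakharevich [Z] related them to the dispersionless Hirota equation. The two theories meet in 4D, where solutions of the Hirota system solve the general heavenly equation [KS, KSS].

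Panasyuk and Szereszewski [PS2] explained this by a symmetry reduction from 5D and extended it to both Plebański equations. Their main results, Theorems 4.1, 4.2 and 4.5, are proved mostly by direct computations, which are left to the reader. In the I heavenly case they also derive two auxiliary equations, differentiate equations to show that three Lax fields commute, and obtain closedness of the 2-form from [PS1, Th. 2.2], which rests on the Koszul operator and the Schouten bracket.

Our goal is a simpler proof of all three theorems. It uses two observations.

1. Each 2-form is a sum of terms $c(\lambda)\,dA\wedge dB$. So it is closed for every key function, its symmetry can be read off, and commutativity of the Lax fields becomes a consequence of closedness.
2. In a suitable frame each 2-form is a multiple of a $\lambda$-independent skew-symmetric matrix. Finding this matrix is a linear computation, and the heavenly equations are its Pfaffians, term for term. No nonlinear cancellation has to be checked.

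Section 1 contains definitions and four elementary lemmas. Section 2 proves the three theorems, with exact nondegeneracy conditions in place of the genericity proviso of [PS2, Rem. 3.4]. Section 3 treats the uniqueness results of [PS2, Sec. 6] by partial fractions, without Kronecker webs, Nijenhuis operators or the $dd_N$-lemma. Section 4 records two consequences.

Several ingredients are known.

- The matrix $H$ of Lemma 1.3, operators linear in $\lambda$, and the five Pfaffians of a $5\times5$ matrix appear in the work of Konopelchenko and Schief on the TED equation [KS]. They obtain the 4D Plebański equations by adding constant entries, and the Hirota system by separating a variable.
- The independence of the condition $\beta^\lambda\wedge\beta^\lambda=0$ from $\lambda$ is proved for forms built from a Nijenhuis operator in [PS1, Sec. 4].
- The 2-form description of the general heavenly system in any dimension is due to Bogdanov [B], who also derives involutivity of Lax fields from closedness.
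- The II heavenly form extends that of the Dunajski–Mason hierarchy [DM].

What is added here is the frames (2.8) and (2.12) for the two 5D Plebański forms, the resulting proofs, and the direct derivation and correction of the normal form in Section 3.

## 1. Gindikin structures, Veronese webs, and simple 2-forms

All considerations are local, and functions are smooth unless stated otherwise. Subscripts on key functions denote derivatives. An identity polynomial in $\lambda$ need only be checked outside finitely many values of $\lambda$, and we use this without comment.

**1.1. Definition.** A *Gindikin structure* in dimension $n=4$ or $5$ is a 2-form $\beta^\lambda$, polynomial of degree $n-2$ in $\lambda$, such that
$$d\beta^\lambda=0,\qquad \beta^\lambda\wedge\beta^\lambda=0,\qquad \beta^\lambda\wedge\beta^\mu\ne0\ \text{ at every point for }\lambda\neq\mu .$$
A vector field $K$ is a *symmetry* with constant $c$ if $\mathcal L_K\beta^\lambda=c\beta^\lambda$. A 1-form $\alpha^\lambda$ in 4D, cubic in $\lambda$, *defines a Veronese web* if $\alpha^\lambda\wedge d\alpha^\lambda=0$ and its four coefficients form a coframe.

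By [G], a 4D Gindikin structure factors as $(\gamma_0+\lambda\gamma_1)\wedge(\delta_0+\lambda\delta_1)$, and the metric $\gamma_0\delta_1-\gamma_1\delta_0$ is SDVE. We use this only to say which metric corresponds to a structure.

For a skew-symmetric matrix $M$ write
$$[ijkl]=M_{ij}M_{kl}-M_{ik}M_{jl}+M_{il}M_{jk}.$$
If $M_{ij}=\Omega(e_i,e_j)$ for a 2-form $\Omega$ and a frame $(e_i)$, these Pfaffians are the components of $\frac12\Omega\wedge\Omega$. The first lemma is the classical Plücker criterion.

**1.2. Lemma.** *Let the dimension be 5, and fix $i,j$ with $M_{ij}\ne0$. The following are equivalent:*

- *(i) $\Omega\wedge\Omega=0$;*
- *(ii) the three Pfaffians $[ijkl]$ containing $i$ and $j$ vanish;*
- *(iii) $M_{ij}\,\Omega=\iota_{e_i}\Omega\wedge\iota_{e_j}\Omega$;*
- *(iv) the 3-dimensional space $\{X:\Omega(e_i,X)=\Omega(e_j,X)=0\}$ is the kernel of $\Omega$.*

*Proof.* The difference of the two sides of (iii) takes the value $[ijkl]$ on $(e_k,e_l)$, and this is zero when an index is repeated. So (i)⇒(ii)⇒(iii)⇒(iv). Finally, (iv) says that $\Omega$ has rank 2, which gives (i). □

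**1.3. Lemma.** *Let $U_i,V_i$ be vector fields with constant coefficients such that $e_i=U_i+\lambda V_i$ is a frame, and let $(e^i)$ be the dual coframe. Then for every $F\in C^2$*
$$\sum_i e^i\wedge d(U_iF)=\lambda\sum_{i<j}H_{ij}\,e^i\wedge e^j,\qquad H_{ij}:=U_iV_jF-U_jV_iF .$$

*Proof.* We have $d(U_iF)=\sum_j(U_iU_jF+\lambda U_iV_jF)\,e^j$. The terms $U_iU_jF$ are symmetric in $i,j$ and drop out. □

**1.4. Lemma.** *If a 2-form $\zeta^\lambda=\zeta_0+\lambda\zeta_1+\lambda^2\zeta_2$ satisfies $\zeta^\lambda\wedge\zeta^\lambda\equiv0$, then $\zeta^\lambda\wedge\zeta^\mu=(\lambda-\mu)^2\,\zeta_0\wedge\zeta_2$.*

*Proof.* The form $\zeta^\lambda\wedge\zeta^\mu=-\frac12(\zeta^\lambda-\zeta^\mu)\wedge(\zeta^\lambda-\zeta^\mu)$ is divisible by $(\lambda-\mu)^2$ and has degree at most 2 in each parameter. So the quotient depends on neither, and it equals the coefficient of $\lambda^2\mu^0$. □

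**1.5. Lemma.** *Let a 2-form $\beta^\lambda$ in 5D, cubic in $\lambda$, be a sum of terms $c(\lambda)\,dA\wedge dB$ with $KA=A$ and $KB=0$. Assume $\beta^\lambda\wedge\beta^\lambda\equiv0$ and put $\alpha^\lambda=\iota_K\beta^\lambda$. Then:*

- *(R1) $\mathcal L_K\beta^\lambda=\beta^\lambda$;*
- *(R2) $\beta^\lambda=d\alpha^\lambda$;*
- *(R3) on any hypersurface $S$ we have $\beta^\lambda|_S=d(\alpha^\lambda|_S)$, and $\alpha^\lambda|_S$ defines a Veronese web if its coefficients form a coframe.*

*Proof.* The form $\alpha^\lambda$ is the sum of the terms $c(\lambda)A\,dB$. This gives (R2), and Cartan's formula gives (R1). For (R3), restrict to $S$ both (R2) and the identity $\alpha^\lambda\wedge d\alpha^\lambda=\frac12\iota_K(\beta^\lambda\wedge\beta^\lambda)=0$. □

## 2. The 5D general, I, and II heavenly systems and their reductions

### General heavenly system

Fix distinct numbers $\lambda_1,\dots,\lambda_5$. For $n=4$ or $5$ and $f=f(x^1,\dots,x^n)$, put $P_n=\prod_{i\le n}(\lambda-\lambda_i)$ and
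$$\beta_f^\lambda=P_n\sum_{i<j}\frac{(\lambda_i-\lambda_j)f_{ij}\,dx^i\wedge dx^j}{(\lambda-\lambda_i)(\lambda-\lambda_j)}=P_n\sum_i\frac{dx^i\wedge df_i}{\lambda-\lambda_i}.\tag{2.1}$$
The two expressions agree by partial fractions. The *general heavenly system* consists of the equations
$$(\lambda_i-\lambda_j)(\lambda_k-\lambda_l)f_{ij}f_{kl}-(\lambda_i-\lambda_k)(\lambda_j-\lambda_l)f_{ik}f_{jl}+(\lambda_i-\lambda_l)(\lambda_j-\lambda_k)f_{il}f_{jk}=0\tag{2.2}$$
for $i<j<k<l\le n$. The *full 4D Hirota system* for $h(x^1,\dots,x^4)$ consists of (2.2) with $n=4$, $f=h$, together with
$$\sum_{\text{cyclic }(i,j,k)}(\lambda_i-\lambda_5)(\lambda_j-\lambda_k)\,h_ih_{jk}=0,\qquad i<j<k\le4.\tag{2.3}$$
For $m\le5$ put $J_m(f)=f_{il}f_{jk}-f_{ik}f_{jl}$, where $i<j<k<l$ are the indices other than $m$.

**2.1. Theorem** ([PS2, Th. 4.1]). *Let $n=5$ and $\beta^\lambda=\beta_f^\lambda$.*

1. *The form $\beta^\lambda$ is closed, and $\beta^\lambda\wedge\beta^\lambda\equiv0$ is equivalent to (2.2). For a solution $f$, it is a Gindikin structure exactly where at least three of the $J_m(f)$ are nonzero.*
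2. *Let $f=h(x^1,\dots,x^4)\,q(x^5)$ be a solution with $q'\neq0$. Put $K=(q/q')\partial_5$ and $S=\{x^5=\mathrm{const}\}$. Then:*
   - *(a) (R1)–(R3) hold;*
   - *(b) $\beta^\lambda|_S=(\lambda-\lambda_5)\beta^\lambda_{qh}$, and $\beta^\lambda_{qh}$ is a 4D Gindikin structure exactly where $qJ_5(h)\ne0$; it then corresponds to the SDVE metric with key function $qh$;*
   - *(c) $\alpha^\lambda|_S$ defines a Veronese web if $q$ and all $h_i$ are nonzero on $S$;*
   - *(d) $h$ satisfies the full 4D Hirota system.*

*Proof.* Item 1. The second expression in (2.1) is closed. The first says that in the frame $e_i=(\lambda-\lambda_i)\partial_i$ the form $\beta^\lambda/P_5$ has the matrix
$$M_{ij}=(\lambda_i-\lambda_j)f_{ij}.$$
Equations (2.2) are $[ijkl]=0$.

On $x^m=\mathrm{const}$ the form $\beta^\lambda$ restricts to $(\lambda-\lambda_m)\zeta^\lambda$, where $\zeta^\lambda$ is the form (2.1) in the other four variables. The product $\zeta^{\lambda_i}\wedge\zeta^{\lambda_j}$ is a nonzero constant times
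$$dx^i\wedge df_i\wedge dx^j\wedge df_j=J_m\,dx^i\wedge dx^j\wedge dx^k\wedge dx^l .$$
By Lemma 1.4, the five components of $\beta^\lambda\wedge\beta^\mu$ are therefore nonzero constants times $(\lambda-\mu)^2(\lambda-\lambda_m)(\mu-\lambda_m)J_m$. They all vanish for some $\lambda\ne\mu$ exactly when at most two of the $J_m$ are nonzero. The coefficient of $\lambda^3$ in $\beta^\lambda$ has matrix $M$, so it is nonzero if some $J_m$ is.

Item 2. Now
$$\beta^\lambda=P_5\Big(\frac{dq\wedge dh}{\lambda-\lambda_5}-\sum_{i\le4}\frac{d(qh_i)\wedge dx^i}{\lambda-\lambda_i}\Big),\qquad Kq=q,$$
so Lemma 1.5 gives (a). The case $m=5$ above gives (b). Contracting with $K$, we get
$$\alpha^\lambda=q\,P_4\sum_{i\le4}\frac{(\lambda_5-\lambda_i)h_i\,dx^i}{\lambda-\lambda_i}.$$
Under the assumption of (c), $\alpha^{\lambda_i}$ is a nonzero multiple of $dx^i$ for each $i\le4$, so the coefficients of $\alpha^\lambda|_S$ form a coframe.

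Finally, $[ijk5]$ is $qq'$ times the left side of (2.3), and $[1234]$ is $q^2$ times the left side of (2.2) for $h$. Since $q'\neq0$, the zeros of $q$ are isolated, and (d) follows. □

**2.2. Remark.** In [PS2] nondegeneracy is understood generically (see Remark 3.4 there), and the factor $\lambda-\lambda_5$ is left implicit. Some condition is needed, as $f=0$ shows.

Our conditions are generic on the 2-jets satisfying the equations. Indeed, these jets are given by $M_{ij}=a_ib_j-a_jb_i$, and each $J_m$ is a polynomial in $(a,b)$. It is not identically zero, since $a_i=\lambda_i^2$, $b_i=1$ gives $J_m=(\lambda_i-\lambda_j)(\lambda_k-\lambda_l)$. The same applies to $h$ when $qq'\ne0$, because the ten mixed derivatives of $f$ are then $qh_{ij}$ and $q'h_i$. In the next two cases no genericity is needed for the Gindikin structures.

### I heavenly system

For $\Theta(r,s,z,w,u)$ put
$$\beta^\lambda=\lambda^3dr\wedge ds+\lambda^2(dr\wedge d\Theta_r+ds\wedge d\Theta_s)+\lambda(d\Theta_w\wedge du+dw\wedge dz)+du\wedge dz.\tag{2.4}$$
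Expanding the differentials gives the form of [PS2], since the two terms with $\Theta_{rs}$ cancel. Put also $\omega=dr\wedge ds\wedge dz\wedge dw\wedge du$ and
$$\begin{aligned}
\gamma^\lambda&=\lambda^2(\Theta_{rz}dr+\Theta_{sz}ds)+\lambda(dw-\Theta_{zw}du)+du,\\
\delta^\lambda&=-\lambda(\Theta_{rw}dr+\Theta_{sw}ds)+dz+\Theta_{ww}du,\\
X_1&=\Theta_{su}\partial_r-\Theta_{ru}\partial_s+\lambda\partial_u-\partial_w,\\
X_2&=\Theta_{sw}\partial_r-\Theta_{rw}\partial_s+\lambda\partial_w,\\
X_3&=\Theta_{sz}\partial_r-\Theta_{rz}\partial_s+\lambda\partial_z .
\end{aligned}\tag{2.5}$$
The *5D I heavenly system* is
$$\begin{aligned}
\Theta_{sz}\Theta_{rw}-\Theta_{rz}\Theta_{sw}-1&=0,\\
\Theta_{rw}\Theta_{zw}-\Theta_{rz}\Theta_{ww}+\Theta_{ru}&=0,\\
\Theta_{sw}\Theta_{zw}-\Theta_{sz}\Theta_{ww}+\Theta_{su}&=0.
\end{aligned}\tag{2.6}$$

**2.3. Theorem** ([PS2, Th. 4.2]). *Let $\Theta\in C^3$; for Items 2 and 3, $C^2$ suffices.*

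1. *The fields $X_i$ are divergence free with respect to $\omega$.*
2. *System (2.6) is equivalent to $\beta^\lambda=\gamma^\lambda\wedge\delta^\lambda$.*
3. *System (2.6) is equivalent to $\beta^\lambda=\iota_{X_1}\iota_{X_2}\iota_{X_3}\omega$.*
4. *For every solution, the $X_i$ commute and $\beta^\lambda$ is a Gindikin structure.*
5. *Let $\Theta=u\,\theta(r,s/u,z,w/u)$, $u\neq0$, be a solution. Put $K=s\partial_s+w\partial_w+u\partial_u$ and $S=\{u=\mathrm{const}\}$. Then (R1)–(R3) hold, and $\zeta^\lambda=\lambda^{-1}\beta^\lambda|_S$ is a 4D Gindikin structure. The function $\Theta|_S$ satisfies a system with parameter $u$, which for $u=1$ is*
$$\begin{aligned}
\theta_{sz}\theta_{rw}-\theta_{rz}\theta_{sw}&=1,\\
\theta_{rw}\theta_{zw}-\theta_{rz}\theta_{ww}+\theta_r-s\theta_{rs}-w\theta_{rw}&=0,\\
\theta_{sw}\theta_{zw}-\theta_{sz}\theta_{ww}-s\theta_{ss}-w\theta_{sw}&=0.
\end{aligned}\tag{2.7}$$
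*For $u=1$,*
$$\zeta^\lambda=\lambda^2dr\wedge ds+\lambda(dr\wedge d\theta_r+ds\wedge d\theta_s)+dw\wedge dz,$$
*and the corresponding metric is $-(\theta_{rz}dr+\theta_{sz}ds)\,dz-(\theta_{rw}dr+\theta_{sw}ds)\,dw$.*

*Proof.* For $\lambda\ne0$ take the frame
$$(e_r,e_s,e_z,e_w,e_u)=(\partial_r,\ \partial_s,\ \lambda\partial_z,\ \lambda\partial_w,\ \lambda\partial_u-\partial_w).\tag{2.8}$$
Its dual coframe is $(dr,\ ds,\ dz/\lambda,\ dw/\lambda+du/\lambda^2,\ du/\lambda)$, and $(U_i\Theta)=(\Theta_r,\Theta_s,0,0,-\Theta_w)$. Thus (2.4) reads
$$\beta^\lambda=\lambda^3(e^r\wedge e^s-e^z\wedge e^w)+\lambda^2\sum_ie^i\wedge d(U_i\Theta).$$
By Lemma 1.3, $\beta^\lambda/\lambda^3$ has the skew-symmetric matrix
$$M=\begin{pmatrix}
0&1&\Theta_{rz}&\Theta_{rw}&\Theta_{ru}\\
&0&\Theta_{sz}&\Theta_{sw}&\Theta_{su}\\
&&0&-1&\Theta_{zw}\\
&&&0&\Theta_{ww}\\
&&&&0\end{pmatrix}.$$
The left sides of (2.6) are $[zwrs]$, $[zwur]$, $[zwus]$. By Lemma 1.2, system (2.6) is equivalent to $\beta^\lambda\wedge\beta^\lambda\equiv0$.

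Item 1. Each divergence has the form $\partial_r\Theta_{si}-\partial_s\Theta_{ri}=0$.

Item 2. This is Lemma 1.2(iii) for the pair $(z,w)$, because $\iota_{e_z}\beta^\lambda=-\lambda\gamma^\lambda$, $\iota_{e_w}\beta^\lambda=\lambda^2\delta^\lambda$ and $\beta^\lambda(e_z,e_w)=-\lambda^3$.

Item 3. The fields $X_3,X_2,X_1$ are $e_i+M_{si}e_r-M_{ri}e_s$ for $i=z,w,u$. They form a basis of the space in Lemma 1.2(iv) for the pair $(r,s)$. So (2.6) holds exactly when they lie in $\ker\beta^\lambda$. The form $\iota_{X_1}\iota_{X_2}\iota_{X_3}\omega$ is the only 2-form that has them in its kernel and takes the value $\lambda^3$ on $(\partial_r,\partial_s)$. Since $\beta^\lambda(\partial_r,\partial_s)=\lambda^3$ too, the claim follows.

Item 4. The form (2.4) is visibly closed, so $\ker\beta^\lambda$ is involutive and contains $[X_i,X_j]$. This bracket also lies in $\mathrm{Span}(\partial_r,\partial_s)$, since the other components of the $X_i$ are constant. That plane meets the kernel only in zero, so the bracket vanishes.

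On $u=\mathrm{const}$ we have $\beta^\lambda=\lambda\zeta^\lambda$, with $\zeta^\lambda$ quadratic and $\zeta_0\wedge\zeta_2=dw\wedge dz\wedge dr\wedge ds$. By Lemma 1.4, $\zeta^\lambda$ is a Gindikin structure, and so $\beta^\lambda\wedge\beta^\mu\neq0$ for distinct nonzero $\lambda,\mu$. For $\mu=0$, the form $\beta^0\wedge\beta^\lambda$ contains the term $\lambda^3du\wedge dz\wedge dr\wedge ds$.

Item 5. Differentiating $K\Theta=\Theta$ gives $K\Theta_r=\Theta_r$ and $K\Theta_s=K\Theta_w=0$. So Lemma 1.5 applies to (2.4). The first two relations read
$$u\Theta_{ru}=\Theta_r-s\Theta_{rs}-w\Theta_{rw},\qquad u\Theta_{su}=-s\Theta_{ss}-w\Theta_{sw}.$$
They remove the $u$-derivatives from (2.6) and give (2.7) at $u=1$. The form $\zeta^\lambda$ was treated in Item 4, and its metric is read from $\zeta^\lambda=(\lambda^{-1}\gamma^\lambda|_S)\wedge\delta^\lambda|_S$. □

### II heavenly system

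For $\Theta(x,y,z,w,u)$ the form of [PS2], with its constant terms collected, is
$$\beta^\lambda=(du+\lambda\,dw+\lambda^2dy)\wedge(dz-\lambda\,dx)+\lambda^3\big(dz\wedge d\Theta_x-(dw+\lambda^{-1}du)\wedge d\Theta_y-du\wedge d\Theta_w\big).\tag{2.9}$$
The *5D II heavenly system* is
$$\begin{aligned}
\Theta_{xw}+\Theta_{yz}+\Theta_{xx}\Theta_{yy}-\Theta_{xy}^2&=0,\\
\Theta_{xu}+\Theta_{zw}+\Theta_{xx}\Theta_{yw}-\Theta_{xw}\Theta_{xy}&=0,\\
\Theta_{ww}-\Theta_{yu}-\Theta_{xy}\Theta_{yw}+\Theta_{xw}\Theta_{yy}&=0.
\end{aligned}\tag{2.10}$$

**2.4. Theorem** ([PS2, Th. 4.5]).

1. *System (2.10) is equivalent to $\beta^\lambda\wedge\beta^\lambda\equiv0$. For every solution, $\beta^\lambda$ is a Gindikin structure.*
2. *Let $\Theta=u\,\theta(x,y/u,z,w/u)$, $u\ne0$, be a solution. Put $K=y\partial_y+w\partial_w+u\partial_u$ and $S=\{u=\mathrm{const}\}$. Then (R1)–(R3) hold, and $\zeta^\lambda=\lambda^{-1}\beta^\lambda|_S$ is a 4D Gindikin structure. The function $\Theta|_S$ satisfies a system with parameter $u$, which for $u=1$ is*
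$$\begin{aligned}
\theta_{xw}+\theta_{yz}+\theta_{xx}\theta_{yy}-\theta_{xy}^2&=0,\\
\theta_x-y\theta_{xy}-w\theta_{xw}+\theta_{zw}+\theta_{xx}\theta_{yw}-\theta_{xw}\theta_{xy}&=0,\\
\theta_{ww}+y\theta_{yy}+w\theta_{yw}-\theta_{xy}\theta_{yw}+\theta_{xw}\theta_{yy}&=0.
\end{aligned}\tag{2.11}$$
*For $u=1$,*
$$\zeta^\lambda=(dw+\lambda\,dy)\wedge(dz-\lambda\,dx)+\lambda^2(dz\wedge d\theta_x-dw\wedge d\theta_y),$$
*and the corresponding metric is, up to overall sign, $dw\,dx+dz\,dy-\theta_{xx}dz^2-\theta_{yy}dw^2+2\theta_{xy}dw\,dz$.*

*Proof.* Item 1. For $\lambda\ne0$ take the frame
$$(e_x,e_y,e_z,e_w,e_u)=(\lambda\partial_x,\ \lambda\partial_y,\ \lambda\partial_z+\partial_x,\ \lambda\partial_w-\partial_y,\ \lambda\partial_u-\partial_w).\tag{2.12}$$
Here $(U_i\Theta)=(0,0,\Theta_x,-\Theta_y,-\Theta_w)$, and the dual coframe is
$$\lambda^{-1}\big(dx-dz/\lambda,\ \ dy+dw/\lambda+du/\lambda^2,\ \ dz,\ \ dw+du/\lambda,\ \ du\big).$$
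Thus (2.9) reads $\beta^\lambda=\lambda^5e^x\wedge e^y+\lambda^4\sum_ie^i\wedge d(U_i\Theta)$. By Lemma 1.3, $\beta^\lambda/\lambda^5$ has the skew-symmetric matrix
$$M=\begin{pmatrix}
0&1&-\Theta_{xx}&\Theta_{xy}&\Theta_{xw}\\
&0&-\Theta_{xy}&\Theta_{yy}&\Theta_{yw}\\
&&0&\Theta_{xw}+\Theta_{yz}&\Theta_{xu}+\Theta_{zw}\\
&&&0&\Theta_{ww}-\Theta_{yu}\\
&&&&0\end{pmatrix}.$$
The left sides of (2.10) are $[xyzw]$, $[xyzu]$, $[xywu]$, so Lemma 1.2 gives the equivalence. The form (2.9) is visibly closed. Nondegeneracy of $\beta^\lambda$ and $\zeta^\lambda$ follows word for word as in Item 4 of Theorem 2.3, with $x,y$ in place of $r,s$.

Item 2. Differentiating $K\Theta=\Theta$ gives $K\Theta_x=\Theta_x$ and $K\Theta_y=K\Theta_w=0$. So Lemma 1.5 applies to (2.9). The first two relations read
$$u\Theta_{xu}=\Theta_x-y\Theta_{xy}-w\Theta_{xw},\qquad u\Theta_{yu}=-y\Theta_{yy}-w\Theta_{yw}.$$
They remove the $u$-derivatives from (2.10) and give (2.11) at $u=1$. By Lemma 1.2(iii), $\beta^\lambda/\lambda^5$ is the wedge product of the first two rows of $M$. On $u=1$ this gives
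$$\zeta^\lambda=\big(dw+\lambda(dy-\theta_{xx}dz+\theta_{xy}dw)\big)\wedge\big(dz-\lambda(dx+\theta_{xy}dz-\theta_{yy}dw)\big),$$
from which the metric is read. □

## 3. Normal form of a Gindikin structure with a symmetry

Let $\beta^\lambda$ be any 5D Gindikin structure, and fix distinct $\lambda_1,\dots,\lambda_5$. Since $\deg\beta^\lambda=\deg P_5-2$, partial fractions give
$$\frac{\beta^\lambda}{P_5}=\sum_{i=1}^5\frac{\sigma_i}{\lambda-\lambda_i},\qquad\sigma_i=\frac{\beta^{\lambda_i}}{P_5'(\lambda_i)},\qquad\sum_i\sigma_i=0.$$
By (2.1), $\beta^\lambda=\beta_f^\lambda$ means that $\sigma_i=dx^i\wedge df_i$ for each $i$.

**3.1. Definition.** Coordinates $x^1,\dots,x^5$ are *adapted* if $dx^i\wedge\sigma_i=0$ for each $i$.

**3.2. Theorem** ([PS2, Th. 6.2]). *In any adapted coordinates, $\beta^\lambda=\beta^\lambda_f$ for some function $f$.*

*Proof.* The 4D argument of [KSS, Th. 5.2] applies to the residues $\sigma_i$. Write $\sigma_i=dx^i\wedge\tau_i$. Since $d\sigma_i=0$, the form $\tau_i$ is closed on each hyperplane $x^i=\mathrm{const}$. The Poincaré lemma with parameter $x^i$ gives $\sigma_i=dx^i\wedge dp_i$ for some function $p_i$. Now $\sum\sigma_i=0$ says that $\sum p_i\,dx^i$ is closed, hence equal to some $df$. □

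Let $K$ be a symmetry with $c\ne0$. As in [PS2], rescale it so that $c=1$. Call a point *regular* if the four coefficients of $\alpha^\lambda=\iota_K\beta^\lambda$ are linearly independent there.

**3.3. Theorem** (cf. [PS2, Th. 6.4, Cor. 6.5]).

1. *Near a regular point there are adapted coordinates with $K=\partial_5$.*
2. *In any adapted coordinates with $K=\partial_5$, we have $\beta^\lambda=\beta_f^\lambda$ with $f=e^{x^5}h(x^1,\dots,x^4)$, where $h$ solves the full 4D Hirota system. Regular points are dense in such a chart.*
3. *Such coordinates are unique up to the changes $x^i\mapsto\phi_i(x^i)$ for $i\le4$, and $x^5\mapsto x^5+g(x^1,\dots,x^4)$ with $dg\wedge\beta^{\lambda_5}=0$.*

*Proof.* Put $\rho_i=\iota_K\sigma_i=\alpha^{\lambda_i}/P_5'(\lambda_i)$. Cartan's formula and $\sigma_i\wedge\sigma_i=0$ give
$$d\rho_i=\sigma_i,\qquad\rho_i\wedge d\rho_i=0,\qquad\rho_i(K)=0,\qquad\mathcal L_K\rho_i=\rho_i,\qquad\sum_i\rho_i=0 .$$

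Item 1. At a regular point any four of the $\rho_i$ are independent, by the Vandermonde determinant. As in Zakharevich's description of Veronese webs [Z], take first integrals. The Frobenius theorem gives functions such that
$$\rho_i=-p_i\,dx^i\quad(i\le4),\qquad\rho_5=e^{x^5}dh.\tag{3.1}$$
The field $K$ annihilates $x^1,\dots,x^4$ and $h$, and $\mathcal L_K\rho_5=\rho_5$ gives $Kx^5=1$. So $x^1,\dots,x^5$ are coordinates, $K=\partial_5$, and $h$ does not depend on $x^5$.

Put $f=e^{x^5}h$. Then $\sum\rho_i=0$ gives $p_i=f_i$. Applying $d$ to (3.1) gives $\sigma_i=dx^i\wedge df_i$ for all five $i$. Thus the coordinates are adapted and $\beta^\lambda=\beta^\lambda_f$.

Item 2. By Theorem 3.2, $\sigma_i=dx^i\wedge dF_i$ for some $F$. Hence $\rho_i=-F_{i5}\,dx^i$ for $i\le4$, and $\rho_5=\sum_{i\le4}F_{i5}\,dx^i$. Since $\mathcal L_K\rho_5=\rho_5$, we get $\rho_5=e^{x^5}dh$, where $h$ is the restriction of $e^{-x^5}F_5$ to one hyperplane $x^5=\mathrm{const}$. This is (3.1), so $\beta^\lambda=\beta_f^\lambda$ as above, and Theorem 2.1 gives the Hirota system.

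No $\rho_i$ vanishes on an open set, because $d\rho_i=\sigma_i\ne0$. So $\rho_1,\dots,\rho_4$ are independent on a dense set.

Item 3. Let $(y^i)$ be a second such chart. For $i\le4$, both $dx^i$ and $dy^i$ are proportional to $\rho_i$ on a dense set, so $dx^i\wedge dy^i=0$. The function $g=y^5-x^5$ satisfies $Kg=0$ and $dg\wedge\sigma_5=0$. Conversely, these changes preserve adaptedness and the equality $K=\partial_5$. □

**3.4. Example.** In [PS2, Th. 6.4], Item 1 is stated at every point where $K\ne0$. That hypothesis is too weak. Take $\Theta=0$ in Theorem 2.4, with $K=y\partial_y+w\partial_w+u\partial_u$. Then
$$\alpha^\lambda=(u+\lambda w+\lambda^2y)(dz-\lambda\,dx).$$
All its coefficients lie in $\mathrm{Span}(dx,dz)$, so no point is regular. By Item 2 there is no adapted chart with $K=\partial_5$, although $K\neq0$ wherever $u\ne0$.

## 4. Concluding remarks

- If $\alpha^\lambda|_S$ in Theorem 2.3 or 2.4 defines a Veronese web, then the points of $S$ are regular. So (3.1) turns every such solution of (2.7) or (2.11) into a solution of the full Hirota system. This step requires first integrals of five foliations, so it is not an explicit change of variables.
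- The proofs of Theorem 3.2 and of Item 1 of Theorem 3.3 do not depend on the dimension. They apply to any closed 2-form of degree $n-2$ in $\lambda$ on an $n$-manifold with $\beta^\lambda\wedge\beta^\lambda=0$. Regularity then means independence of the $n-1$ coefficients of $\iota_K\beta^\lambda$.
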